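\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\title{Almost All Regular Graphs of Small Density Require Many Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ on $n$ vertices, let $\mathcal{S}(G)$ consist of the real symmetric matrices whose nonzero off-diagonal entries correspond to the edges of $G$. Let $q(G)$ be the least number of distinct eigenvalues, and $\mr(G)$ the least rank, of a matrix in $\mathcal{S}(G)$. The regular graphs with $q(G)=2$ have been classified for degree at most four. This paper treats the typical regular graph of any degree up to a constant multiple of $n$. We prove that for $3\le r\le cn$ almost all $r$-regular graphs satisfy $q(G)\ge c\log(n/r)/\log\log(n/r)$, where $c>0$ is an absolute constant. The main step is to show that the random graph $G(n,p)$ has minimum rank $\bigl(1-O(\log\log(1/p)/\log(1/p))\bigr)n$, even when $p$ is a constant. In the lower bound previously known for constant $p$, the coefficient of $n$ tends to $0$ as $p\to0$; here it tends to $1$. We also show that a random zero pattern of small constant density supports no orthogonal or unitary matrix.\\

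\noindent{\bf Keywords} inverse eigenvalue problem for graphs, orthogonality, $q$-parameter, minimum rank, regular graphs, random graphs.\\

\noindent{\bf AMS subject classification} 05C50, 05C80, 15A03, 15A18, 15A29.
\end{abstract}

\section{Introduction}\label{Introduction}

Given a simple graph $G$ on $n$ vertices, write $\mathcal{S}(G)$ for the set of real symmetric $n\times n$ matrices $A=[a_{uz}]$ in which, for $u\ne z$, the entry $a_{uz}$ is nonzero exactly when $uz$ is an edge. The \emph{inverse eigenvalue problem} for $G$ is to describe the spectra of these matrices \cite{HLS}. Two of its central parameters are $q(G)$, the least number of distinct eigenvalues of a matrix in $\mathcal{S}(G)$, and $M(G)$, the largest nullity of such a matrix. The \emph{minimum rank} of $G$ is $\mr(G)=n-M(G)$. As the diagonal is unrestricted, no eigenvalue has multiplicity above $M(G)$, so
\begin{equation}\label{qM}
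q(G)\ge n/M(G).
\end{equation}

The graphs with $q(G)=2$ are the graphs with at least one edge for which $\mathcal{S}(G)$ contains an orthogonal matrix \cite{Ahmadi}. Very sparse graphs of this kind were studied in \cite{Sparsity}, and very dense ones in \cite{Bipartite}. Barrett, Fallat, Furst, Nasserasr, Rooney and Tait \cite{Regular} listed all those that are regular of degree at most four, and asked what happens for larger degrees. Their main tool is that a unique shortest path of length $\ell$ forces $q(G)>\ell$. This tool gives nothing for a random graph whose degree is well above $\sqrt{n\log n}$, since any two vertices then have many common neighbors. As far as we know, it has not been shown for any constant $p>0$ that the random graph $G(n,p)$ has $q(G)>2$.

By \eqref{qM}, it would be enough to show that $\mr(G)>n/2$, but the known bounds are far from this. The standard upper bound for $M(G)$ is the zero forcing number, which is $n-O(\log n)$ for constant $p$ by a theorem of Kalinowski, Kam\v{c}ev and Sudakov \cite{KKS}. The closest earlier work is that of Hall, Hogben, Martin and Shader \cite{HHMS}. For constant $p$ they proved that, with probability tending to $1$,
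\[
(c(p)-o(1))n\le\mr(G(n,p))\le(1-p+o(1))n,
\]
where $c(1/2)\approx0.147$. They pointed out that $c(p)\to0$ as $p\to0$, whereas the coefficient in the upper bound tends to $1$. Bounds for the related parameter minrank, which permits zeros on edges, have order $n/\log n$ for constant $p$ \cite{ABGMM,GRW}.

We prove that the upper bound has the correct limit: when $p$ is small, $G(n,p)$ has minimum rank close to $n$ (Theorem \ref{MainM}). Consequently, for every $k$, almost all regular graphs of any degree between $3$ and $c_kn$ require more than $k$ distinct eigenvalues (Theorem \ref{MainQ}).

The proof combines two existing methods. One is the counting of zero patterns of polynomials \cite{Heintz,RBG}, which underlies \cite{ABGMM,HHMS}. Its usual form parametrizes a matrix of rank close to $n$ by about $n^2$ variables, which is too many. The other is to bound a rank by rescaling and then estimating a Gram matrix, as Barak, Dvir, Wigderson and Yehudayoff did for design matrices \cite{BDWY}; we use the rescaling of Forster \cite{Forster}. Applied to $A$ itself, this method needs rows that overlap in few positions. We apply it instead to a tangent space, and find that the relevant matrices of large nullity move in a family with very few parameters. Zero patterns can then be counted on that family.

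\subsection{Preliminaries}\label{Preliminaries}

All graphs have vertex set $V=\{1,\dots,n\}$ unless stated otherwise, and logarithms are natural. The set of neighbors of $v$ is $N(v)$, and the maximum degree is $\Delta(G)$. In $G(n,p)$ each pair of vertices is an edge independently with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Statements about \emph{almost all} $r$-regular graphs refer to the uniform distribution on labeled graphs, where $r$ may depend on $n$ and $rn$ is even. For a binomial variable $X$ of mean $\nu$ we use the standard bounds
\[
\Pr(X\ge2\nu)\le e^{-\nu/3},\qquad \Pr(X\le\nu/2)\le e^{-\nu/8},\qquad \Pr(X\ge y)\le(e\nu/y)^y .
\]
We also use $\sum_{j\le k}\binom Nj\le(eN/k)^k$ for $1\le k\le N$.

Matrices are complex. The submatrix of $A$ with rows $I$ and columns $J$ is $A[I,J]$. The \emph{left kernel} of $B$ is $\{y:y^TB=0\}$, and $\ker B=\{x:Bx=0\}$. A matrix is \emph{supported on} a set $P$ of positions if its entries outside $P$ are zero. For a graph $G$ put
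\[
\widehat G=\{(u,z)\in V\times V: u=z\text{ or }uz\in E(G)\}.
\]
For a subspace $\K\subseteq\C^U$ and $W\subseteq U$, let $\K[W]$ be the space of vectors in $\K$ that vanish outside $W$, regarded as a subspace of $\C^W$. A property holds for \emph{generic} vectors if it holds on a nonempty Zariski open set. The \emph{degree} of an affine variety is the sum of the degrees of its irreducible components.

\begin{lemma}[Theorem 3.2, \cite{Ahmadi}]\label{UniquePath}
If two vertices of $G$ at distance $\ell$ are joined by only one path of length $\ell$, then $q(G)\ge\ell+1$.
\end{lemma}

\begin{lemma}[Horn \cite{Horn}]\label{Horn}
Let $\Lambda$ be a positive integer. A finite family of vectors splits into $\Lambda$ linearly independent subfamilies if every subfamily $Y$ has rank at least $|Y|/\Lambda$.
\end{lemma}

\begin{lemma}[Multihomogeneous B\'ezout theorem \cite{MS}]\label{Bezout}
Divide $N$ complex variables into groups of sizes $n_1,\dots,n_g$. Let $f_1,\dots,f_N$ be polynomials, where $f_i$ has degree at most $d_{ij}$ in group $j$. The number of their isolated common zeros is at most the coefficient of $\tau_1^{n_1}\cdots\tau_g^{n_g}$ in $\prod_i\bigl(\sum_jd_{ij}\tau_j\bigr)$.
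\end{lemma}

The \emph{zero pattern} of a list of polynomials at a point records which of them vanish there. The next lemma is a standard consequence of the B\'ezout inequality \cite{Heintz}.

\begin{lemma}\label{ZeroPatterns}
On an affine variety $\mathcal{W}$ of dimension at most $D$, a list of $s$ polynomials of degree at most $2$ has at most $\deg(\mathcal{W})\sum_{j\le D}2^j\binom sj$ zero patterns.
\end{lemma}
\begin{proof}
Write $F(s,D)$ for the sum and use induction on $s$. We may assume that $\mathcal{W}$ is irreducible. If the last polynomial $f$ vanishes on all of $\mathcal{W}$, we may discard it. Otherwise $\mathcal{W}\cap\{f=0\}$ is empty or has dimension at most $D-1$ and degree at most $2\deg(\mathcal{W})$. Counting the patterns with $f\ne0$ and with $f=0$ separately gives at most $\deg(\mathcal{W})\bigl(F(s-1,D)+2F(s-1,D-1)\bigr)=\deg(\mathcal{W})F(s,D)$.
\end{proof}

\section{Certain Random Graphs that Require Many Distinct Eigenvalues}\label{Statements}

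For very small degrees, Lemma \ref{UniquePath} is all that is needed.

\begin{lemma}\label{SmallDegree}
If $3\le r\le(\log n)^{12}$, then almost all $r$-regular graphs have $q(G)\ge\log n/(120\log\log n)$.
\end{lemma}
\begin{proof}
McKay, Wormald and Wysocka \cite{MWW} showed that when $(r-1)^{2g-1}=o(n)$, the numbers of cycles of lengths $i=3,\dots,g$ in a random $r$-regular graph are asymptotically independent Poisson variables with means $(r-1)^i/(2i)$. Take $\ell=\lfloor\log n/(10\log r)\rfloor$ and $g=2\ell$. Then a.a.s.\ there are at most $\sqrt n$ cycles of length at most $2\ell$. At most $2\ell r^{\ell+1}\sqrt n<n$ vertices lie within distance $\ell$ of these cycles. Starting at any other vertex, a non-backtracking walk of length $\ell$ is the unique shortest path between its ends. Hence $q(G)\ge\ell+1$.
\end{proof}

Our first main theorem extends this conclusion to degrees that are linear in $n$.

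\begin{theorem}\label{MainQ}
There is an absolute constant $c>0$ such that, for $3\le r\le cn$, almost all $r$-regular graphs on $n$ vertices satisfy
\[
q(G)\ge c\,\frac{\log(n/r)}{\log\log(n/r)}.
\]
In particular, for every $k$ there is $c_k>0$ such that almost all $r$-regular graphs have $q(G)>k$ whenever $3\le r\le c_kn$.
\end{theorem}

It rests on the following bound for the nullity.

\begin{theorem}\label{MainM}
There is an absolute constant $C$ with the following property. Let $G$ be either:
\begin{enumerate}[(1)]
\item the random graph $G(n,p)$, where $(\log n)^{12}/n\le p\le1/C$; or,
\item a uniformly random $r$-regular graph, where $(\log n)^{12}\le r\le n/C$ and $p=r/(n-1)$.
\end{enumerate}
Then a.a.s.\ every complex $n\times n$ matrix whose nonzero off-diagonal entries are exactly those indexed by edges of $G$ has nullity at most $Cn\log\log(1/p)/\log(1/p)$. In particular, a.a.s.
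\[
\mr(G)\ge\left(1-C\,\frac{\log\log(1/p)}{\log(1/p)}\right)n
\qquad\text{and}\qquad
q(G)\ge\frac{\log(1/p)}{C\log\log(1/p)}.
\]
\end{theorem}

The same method applies to the supports of orthogonal matrices that need not be symmetric. The problem of characterizing these supports is discussed in \cite{SS}.

\begin{theorem}\label{MainU}
There is an absolute constant $c>0$ with the following property. Let $(\log n)^{12}/n\le p\le c$, and select each position of an $n\times n$ array independently with probability $p$. Then a.a.s.\ no unitary matrix has its nonzero entries in exactly the selected positions.
\end{theorem}

\noindent\emph{Notes:} All three theorems allow constant density. The matrices in Theorem \ref{MainM} may depend on $G$, need not be symmetric, and have arbitrary diagonal. For constant $p$, Theorem \ref{MainM} and the upper bound of \cite{HHMS} place $M(G(n,p))/n$ between $p-o(1)$ and $C\log\log(1/p)/\log(1/p)$. We have not tried to optimize the constants, and the values of $c$ that our proof gives are very small.

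We deduce all three theorems from one statement. It says that a matrix of large nullity supported on a random graph must vanish on most of the edges in some large block.

\begin{theorem}\label{Technical}
There is an integer $L_0$ such that the following holds. Let $L\ge L_0$ be an integer, let $1/(8L)\le\varepsilon\le1$, and suppose that
\[
d:=pn\ge L^{12}\qquad\text{and}\qquad\lambda:=\log(1/p)\ge10^5\varepsilon^{-1}L\log L .
\]
With probability at least $1-\exp(-dn/L^9)$, the graph $G=G(n,p)$ either has $\Delta(G)>2d$ or has the following property. For every matrix $A$ supported on $\widehat G$ with nullity at least $n/L$, there are disjoint sets $R,J\subseteq V$ such that
\[
|R|\ge\frac n{512L^2},\qquad \dim(\ker A)[J]\ge\frac n{2L},
\]
and $A[R,J]$ has fewer than $\varepsilon p|R||J|$ nonzero entries.
\end{theorem}

The idea is to recover the nonzero positions of $A[R,J]$, almost completely, from the rest of the graph. In Section \ref{Spread} we find a submatrix $B=A[I,J]$ whose row space nearly contains the rows of $A[R,J]$, and show that $B$ has few degrees of freedom. In Section \ref{Counting} we bound the number of support patterns that such row spaces can produce. Section \ref{TechnicalProof} shows that this number is too small to account for the random edges between $R$ and $J$. Section \ref{MainProofs} derives Theorems \ref{MainQ}, \ref{MainM} and \ref{MainU}.

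\section{Matrices with Spread Kernels}\label{Spread}

Let $\K\subseteq\C^U$ be a subspace. Form a matrix whose columns are a basis of $\K$, and call its rows $\alpha_u$, $u\in U$, the \emph{coordinate vectors} of that basis. For $Y\subseteq U$, the rank $\rho(Y)$ of $(\alpha_u)_{u\in Y}$ is the dimension of the projection of $\K$ onto $\C^Y$. Therefore
\begin{equation}\label{Shorten}
\dim\K[U\setminus Y]=\dim\K-\rho(Y).
\end{equation}
We say that $\K$ is \emph{$\Lambda$-spread} if $|Y|\le\Lambda\rho(Y)$ for all $Y\subseteq U$. A matrix is \emph{$\Lambda$-spread} if its kernel and its left kernel both are. Two facts will be used repeatedly. First, a subspace of $\C^U$ that contains a $\Lambda$-spread subspace is $\Lambda$-spread. Second, if $W$ maximizes $\dim\K[W]-|W|/\Lambda$ among the subsets of some given set, then $\K[W]$ is $\Lambda$-spread. This follows by applying \eqref{Shorten} to $\K[W]$.

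\begin{lemma}\label{Frame}
Let $L\ge1$ be an integer, let $n\ge64L^2$, and let $A$ be an $n\times n$ matrix of nullity at least $n/L$. There are sets $I,J,R\subseteq V$ and sets $C_v\subseteq V$ for $v\in R$, with $R$ disjoint from $I$, $J$ and every $C_v$, such that:
\begin{enumerate}[(1)]
\item $|I|\ge n/(4L)$, $|J|\ge n/(2L)$, $|R|\ge|I|/(128L)$, and $|C_v|\le64L$ for all $v\in R$;
\item $A[I,J]$ is $4L$-spread and $\dim(\ker A)[J]\ge n/(2L)$; and,
\item for $v\in R$, row $v$ of $A$ is a linear combination of the rows indexed by $I\cup C_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\K$ be the left kernel of $A$, and let $U\subseteq V$ maximize $\dim\K[U]-|U|/(2L)$. The maximum is at least $n/(2L)$, so $|U|\ge n/(2L)$. Also $\K[U]$ is $2L$-spread; let $\rho$ be its rank function. For $W\subseteq U$ put
\[
f(W)=\dim\K[W]-|W|/(4L).
\]
Then $f(W\cup W')+f(W\cap W')\ge f(W)+f(W')$. Hence, for $X\subseteq U$, the maximizers of $f$ among the subsets of $U\setminus X$ are closed under unions. Let $I(X)$ be the largest one. The space $\K[I(X)]$ is $4L$-spread.

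If $X\subseteq X'$, then $f(I(X)\cap I(X'))\le f(I(X'))$, and so $f(I(X)\cup I(X'))\ge f(I(X))$. Thus $I(X')\subseteq I(X)$. Next, with $Y=U\setminus I(X)$, we have
\[
f(U)-|X|\le f(U\setminus X)\le f(I(X))=f(U)-\rho(Y)+\frac{|Y|}{4L}\le f(U)-\frac{|Y|}{4L},
\]
so $|Y|\le4L|X|$. Put $h=\lfloor|U|/(32L)\rfloor$, which is at least $|U|/(64L)$. It follows that $|I(X)|\ge3|U|/4$ whenever $|X|\le2h$.

Let $s_j$ be the average of $|I(X)|$ over the $j$-element subsets $X$ of $U$. Since $s_h-s_{2h}\le|U|/4$, some $j$ with $h<j\le2h$ has $s_{j-1}-s_j\le16L$. Choose a $j$-element set $X$ and then $v\in X$, both uniformly. The set $I(X-v)\setminus I(X)$ has expected size at most $16L$, so it has more than $64L$ elements with probability at most $1/4$. Given $X-v$, the vertex $v$ is uniform in $U\setminus(X-v)$, so $v\in I(X-v)$ with probability at least $3/4$. We may therefore fix $X$ for which the set
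\[
R=\{v\in X: v\in I(X-v)\text{ and }|I(X-v)\setminus I(X)|\le64L\}
\]
has at least $j/2\ge|U|/(128L)$ elements.

Let $I=I(X)$ and $C_v=I(X-v)\setminus(I\cup\{v\})$. These sets avoid $X$. For $v\in R$, the space $\K[I(X-v)]$ is spread, so it contains a vector that is nonzero at $v$. This proves (3).

Finally, let $J\subseteq V\setminus R$ maximize $\dim(\ker A)[J]-|J|/(4L)$. Since $|R|\le n/(16L)$, the value at $V\setminus R$ is at least $n/(2L)$. Thus $|J|\ge\dim(\ker A)[J]\ge n/(2L)$. The left kernel of $A[I,J]$ contains $\K[I]$, and its kernel contains $(\ker A)[J]$. Both of these subspaces are $4L$-spread, which completes the proof.
\end{proof}

The next lemma is a weak form of Forster's theorem \cite{Forster}. We include the short proof. Write $\hat w=w/\|w\|$ for a nonzero vector $w$.

\begin{lemma}\label{Scaling}
Let $\Lambda$ be a positive integer, let $U$ be nonempty, and let $\K\subseteq\C^U$ be $\Lambda$-spread. Then $\K$ has a basis whose coordinate vectors $\alpha_u$ are nonzero and satisfy $\sum_{u\in U}|\langle\hat\alpha_u,x\rangle|^2\le2\Lambda$ for every unit vector $x$.
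\end{lemma}
\begin{proof}
Let $k=\dim\K$ and start with any basis. By Lemma \ref{Horn}, its coordinate vectors split into $\Lambda$ independent families. Extend each family to a basis of $\C^k$, obtaining vectors $w_1,\dots,w_{\Lambda k}$. For invertible $T$ put
\[
\Phi(T)=\sum_i\log\|Tw_i\|^2-\Lambda\log|\det T|^2 .
\]
Hadamard's inequality, applied to each of the $\Lambda$ bases, shows that $\Phi$ is bounded below. Choose $T$ with $\Phi(T)<\inf\Phi+1/4$, and let $w_i'=Tw_i/\|Tw_i\|$. Given a unit vector $x$, let $S$ multiply $x$ by $1/\sqrt2$ and fix $x^\perp$. Then $\|Sw_i'\|^2=1-\frac12|\langle w_i',x\rangle|^2$, and so
\[
-\frac14<\Phi(ST)-\Phi(T)\le-\frac12\sum_i|\langle w_i',x\rangle|^2+\Lambda\log2 .
\]
The sum is therefore at most $2\Lambda\log2+1/2\le2\Lambda$. Applying $T$ to the coordinate vectors amounts to changing the basis of $\K$.
\end{proof}

For $P\subseteq I\times J$, define the \emph{overlap} of $P$ by
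\[
\omega(P)=\max_{\pi,\sigma}\bigl|\{(u,z)\in P:(\pi(u),\sigma(z))\in P\setminus\{(u,z)\}\}\bigr|,
\]
where $\pi$ and $\sigma$ range over the permutations of $I$ and $J$. Note that $\omega(\widehat G\cap(I\times J))\le\omega(\widehat G)$. Given $B\in\C^{I\times J}$ and vectors $y_1,\dots,y_a$ in its left kernel, put
\[
\mathcal{T}(B;y_1,\dots,y_a)=\{X\text{ supported on }P:\ y_i^TXx=0\text{ for all }i\text{ and all }x\in\ker B\}.
\]
This space contains every direction in which $B$ can move so that the $y_i$ extend, to first order, to left kernel vectors. The following lemma shows that it is small when the overlap is small.

\begin{lemma}\label{Dimension}
Let $\Lambda$ and $a$ be positive integers, and let $B\in\C^{I\times J}$ be $\Lambda$-spread. Suppose that $P\subseteq I\times J$ has at most $\Delta$ elements in each column. Then for generic $y_1,\dots,y_a$ in the left kernel of $B$,
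\[
\dim\mathcal{T}(B;y_1,\dots,y_a)\le4\Lambda^2\omega(P)+\frac{2\Lambda\Delta^2|J|}a .
\]
\end{lemma}
\begin{proof}
The inequality is a Zariski open condition, so it suffices to find one choice of the $y_i$. Let $(\alpha_u)_{u\in I}$ and $(\beta_z)_{z\in J}$ be coordinate vectors for the left kernel and the kernel, chosen as in Lemma \ref{Scaling}. Put
\[
Q_{uu'}=|\langle\hat\alpha_u,\hat\alpha_{u'}\rangle|^2\qquad\text{and}\qquad Q'_{zz'}=|\langle\hat\beta_z,\hat\beta_{z'}\rangle|^2 .
\]
These symmetric matrices have unit diagonal and row sums at most $2\Lambda$.

Let $\Psi$ be a matrix with $a$ rows whose entries are independent standard complex Gaussians divided by $\sqrt a$. The formula $y_i(u)=(\Psi\alpha_u)_i$ defines vectors $y_1,\dots,y_a$ in the left kernel. A matrix $X$ supported on $P$ lies in $\mathcal{T}$ exactly when $\sum X_{uz}\,\Psi\alpha_u\otimes\beta_z=0$. Thus $\dim\mathcal{T}$ is the nullity of the Gram matrix $F$ of the vectors $\Psi\hat\alpha_u\otimes\hat\beta_z$, $(u,z)\in P$. Each zero eigenvalue of $F$ contributes $1$ to the squared Frobenius norm of $F-\Id$, so $\dim\mathcal{T}\le\|F-\Id\|_{\rm F}^2$.

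The variable $\langle\Psi\hat\alpha_u,\Psi\hat\alpha_{u'}\rangle$ has mean $\langle\hat\alpha_u,\hat\alpha_{u'}\rangle$ and variance $1/a$. Hence
\[
\E\|F-\Id\|_{\rm F}^2=\sum_{(u,z)\ne(u',z')}Q_{uu'}Q'_{zz'}+\frac1a\sum_{(u,z),(u',z')}Q'_{zz'},
\]
where all pairs range over $P$. The last sum is at most $2\Lambda\Delta^2|J|$. For the first sum, observe that $Q/(2\Lambda)$ becomes doubly stochastic if we increase its diagonal. By Birkhoff's theorem it is entrywise at most a convex combination of permutation matrices. The same is true of $Q'/(2\Lambda)$. The first sum is therefore at most $4\Lambda^2\omega(P)$. Some $\Psi$ does at least as well as the expectation.
\end{proof}

\section{Counting Supports in Row Spaces}\label{Counting}

For $B\in\C^{I\times J}$ and $Z\subseteq J$, let $\Gamma(B,Z)$ be the union of the supports of all vectors in the row space of $B$ that vanish outside $Z$. We now count the possibilities for several such sets at once. In our application the number $m$ of entries of $B$ is large but $a|J|/m$ is small, while $n^2/D$ is large but the dimension $D$ is small. This is why the bound keeps the two factors separate.

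\begin{lemma}\label{Count}
Let $I,J,R\subseteq V$ and $P\subseteq I\times J$, let $t=|R|$, and fix sets $Z_v\subseteq J$ for $v\in R$. Let $a,m,D$ be positive integers with $|P|\le m\le a|J|$ and $D\le n^2$. Let $\mathcal{B}$ be the set of matrices $B\in\C^{I\times J}$ supported on $P$ such that $\dim\mathcal{T}(B;y_1,\dots,y_a)\le D$ for generic $y_1,\dots,y_a$ in the left kernel of $B$. Then the number of tuples $(\Gamma(B,Z_v))_{v\in R}$ with $B\in\mathcal{B}$ is at most
\[
(n+1)^{t+1}\left(\frac{ea|J|}m\right)^m\left(\frac{6e^2n^4}{D^2}\right)^D .
\]
\end{lemma}
\begin{proof}
Choose one matrix for each tuple that occurs. Sort these matrices according to the rank of $B$ and the ranks of the submatrices $B_v=B[I,J\setminus Z_v]$, $v\in R$. There are at most $(n+1)^{t+1}$ classes. Fix one class $\mathcal{F}$, and note that it is finite.

We first attach a point to each $B\in\mathcal{F}$. Choose a subspace $H\subseteq\C^I$ that is complementary to the left kernel of every $B\in\mathcal{F}$. For $v\in R$, choose $H_v$ complementary to the left kernel of every $B_v$. Given $w_1,\dots,w_a\in\C^I$, let $y_i(B)$ be the unique left kernel vector of $B$ in $w_i+H$. Given $w_v'\in\C^I$, let $y_v'(B)$ be the unique left kernel vector of $B_v$ in $w_v'+H_v$. The maps $w_i\mapsto y_i(B)$ and $w_v'\mapsto y_v'(B)$ are linear and onto the respective left kernels. So we may fix generic $w_i$ and $w_v'$ such that, for all $B\in\mathcal{F}$ and $v\in R$,
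\begin{equation}\label{GenericChoice}
\dim\mathcal{T}(B;y_1(B),\dots,y_a(B))\le D
\quad\text{and}\quad
y_v'(B)^TB\text{ has support }\Gamma(B,Z_v).
\end{equation}
Consider the affine space with three groups of variables
\[
X\in\C^P,\qquad (y_i)\in\prod_{i=1}^a(w_i+H),\qquad (y_v')\in\prod_{v\in R}(w_v'+H_v),
\]
of sizes $n_1=|P|$, $n_2$ and $n_3\le n^2$. Each $B\in\mathcal{F}$ gives a point $b=(B,(y_i(B)),(y_v'(B)))$ of this space. Put $D'=\min(D,n_1)$.\\

\noindent\emph{Claim:} The points $b$ lie on a variety $\mathcal{W}_0$ of dimension $D'$ and degree at most $3^D(ea|J|/m)^m(en^2/D)^D$.

\noindent\emph{Proof of Claim:}
Every point $b$ satisfies the $a|J|$ equations $y_i^TX=0$, which involve only the first two groups. The kernel of their Jacobian at $b$, with respect to those groups, consists of the tuples $(\dot X,(\dot y_i))$ with $\dot y_i\in H$ and
\[
y_i(B)^T\dot X+\dot y_i^TB=0\qquad(1\le i\le a).
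\]
Multiplying on the right by a vector of $\ker B$ shows that $\dot X\in\mathcal{T}$. Moreover $\dot X$ determines the $\dot y_i$, because $H$ meets the left kernel of $B$ trivially. So this kernel has dimension at most $D'$, and the Jacobian has rank at least $N=n_1+n_2-D'$. In particular $N\le a|J|$. Take $N$ generic linear combinations of these equations. Their Jacobian has rank $N$ at every $b$.

Every $b$ also satisfies the equations $y_v'^TX[I,J\setminus Z_v]=0$, $v\in R$, which involve only the first and third groups. By the choice of the $H_v$, their Jacobian with respect to the third group is injective at $b$. Take $n_3$ generic linear combinations of these equations, so that this Jacobian is invertible at every $b$.

Let $\mathcal{W}$ be the common zero set of the $N+n_3$ chosen equations. Their Jacobian at $b$ is block triangular of full rank, so $\mathcal{W}$ is smooth of dimension $D'$ near $b$. Thus $b$ lies on the union $\mathcal{W}_0$ of the $D'$-dimensional components of $\mathcal{W}$. A generic choice of $D'$ affine hyperplanes meets $\mathcal{W}_0$ in $\deg\mathcal{W}_0$ points, none of which lies on any other component of $\mathcal{W}$. These points are isolated solutions of a square system. By Lemma \ref{Bezout}, $\deg\mathcal{W}_0$ is at most the coefficient of $\tau_1^{n_1}\tau_2^{n_2}\tau_3^{n_3}$ in
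\[
(\tau_1+\tau_2)^N(\tau_1+\tau_3)^{n_3}(\tau_1+\tau_2+\tau_3)^{D'} .
\]
Expand the last factor into $3^{D'}$ monomials. A monomial $\tau_1^i\tau_2^j\tau_3^l$ contributes
\[
\binom N{n_2-j}\binom{n_3}{n_3-l}=\binom N{n_1-D'+j}\binom{n_3}l\le\left(\frac{ea|J|}m\right)^m\left(\frac{en^2}D\right)^D,
\]
since $n_1-D'+j\le m$ and $l\le D$. This proves the claim.\\

By \eqref{GenericChoice}, the tuple belonging to $B$ is given by the zero pattern at $b$ of the polynomials $(y_v'^TX)_z$, where $v\in R$ and $z\in J$. There are at most $n^2$ of them, each of degree at most $2$. Lemma \ref{ZeroPatterns} gives $|\mathcal{F}|\le\deg(\mathcal{W}_0)\,2^D(en^2/D)^D$. Summing over the classes finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{Technical}}\label{TechnicalProof}

Throughout this section $L,\varepsilon,d,\lambda$ are as in Theorem \ref{Technical}. We take $L_0$ large enough for the inequalities below, and $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly in the other parameters. Note that
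\begin{equation}\label{LogN}
\log n=\log d+\lambda\le2\lambda\log d .
\end{equation}
We begin with three properties of $G(n,p)$. The second is a variant of the asymmetry of random graphs studied by Kim, Sudakov and Vu \cite{KSV}. The third is needed only in Section \ref{MainProofs}.

\begin{lemma}\label{Typical}
With probability at least $1-3\exp(-dn/L^8)$, the graph $G=G(n,p)$ satisfies:
\begin{enumerate}[(1)]
\item $|\widehat G\cap(I\times J)|\le5p|I||J|$ whenever $|I|,|J|\ge n/(4L)$;
\item $\omega(\widehat G)\le dn/L^8$; and,
\item any disjoint sets $R,J$ with $|R||J|\ge n^2/L^5$ are joined by at least $p|R||J|/2$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), each edge contributes at most two elements, and the diagonal contributes at most $n\le p|I||J|$. So (1) fails with probability at most $4^n\exp(-dn/(48L^2))$. Similarly, (3) fails with probability at most $3^n\exp(-dn/(8L^5))$. Both bounds are below $\exp(-dn/L^8)$.

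For (2), fix permutations $\pi,\sigma$ of $V$, and put $y=dn/(8L^8)$. Discard the pairs $(u,z)$ with $u=z$, with $\pi(u)=\sigma(z)$, or with $(\pi(u),\sigma(z))=(z,u)$. There are at most $3n\le y$ of these. Every other pair moved by $(\pi,\sigma)$ links two distinct $2$-element sets, $\{u,z\}$ and $\{\pi(u),\sigma(z)\}$. Each $2$-element set is in at most four links, so the links can be divided greedily into seven matchings. Within one matching, the events that both ends of a link are edges of $G$ are independent and have probability $p^2$. If $(\pi,\sigma)$ violates (2), then at least $y$ of these events occur in some matching. This has probability at most
\[
7(en^2p^2/y)^y=7(8eL^8p)^y\le7\exp(-\lambda y/2).
\]
There are at most $n^{2n}$ choices of $(\pi,\sigma)$. By \eqref{LogN} and $d/L^8\ge d^{1/3}$, we have $2n\log n\le\lambda y/4$. So (2) fails with probability at most $7\exp(-\lambda y/4)\le\exp(-dn/L^8)$.
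\end{proof}

\begin{proof}[Proof of Theorem \ref{Technical}]
Call $G$ \emph{bad} if it has the properties in Lemma \ref{Typical} and $\Delta(G)\le2d$, but some matrix $A$ violates the conclusion of the theorem. It suffices to show that $G$ is bad with probability at most $\exp(-dn/L^3)$.

Let $\theta=\sqrt p$. We generate $G$ in two steps: take $G^+=G(n,\theta)$, and keep each of its edges independently with probability $\theta$. Given $G$, each non-edge of $G$ belongs to $G^+$ independently with probability $\theta/(1+\theta)\le\theta$.

A \emph{frame} is a tuple $\phi=(I,J,R,(C_v)_{v\in R})$ that satisfies the disjointness conditions and item (1) of Lemma \ref{Frame}. For a frame $\phi$ and $v\in R$, put
\[
t=|R|,\qquad \mu=\lceil\varepsilon pt|J|\rceil,\qquad P=\widehat G\cap(I\times J),
\]
\[
W_v=\{z\in J:(u,z)\in\widehat G\text{ for some }u\in C_v\},\qquad Z_v=W_v\cup\{z\in J:vz\in E(G^+)\}.
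\]
Let $\mathcal{E}_\phi$ be the event that both of the following hold:
\begin{enumerate}[(a)]
\item $|P|\le5p|I||J|$, $\omega(P)\le dn/L^8$, and each column of $P$ has at most $3d$ elements;
\item there is a $4L$-spread matrix $B\in\C^{I\times J}$ supported on $P$ such that the sets $\Gamma_v=\Gamma(B,Z_v)\cup W_v$ satisfy $\sum_{v\in R}|\Gamma_v|\le L^2dt$, and $G$ has at least $\mu$ edges $vz$ with $v\in R$ and $z\in\Gamma_v$.
\end{enumerate}

\noindent\emph{Claim \#1:} Given any bad graph $G$, some event $\mathcal{E}_\phi$ occurs with probability at least $1/2$.

\noindent\emph{Proof of Claim \#1:}
Fix a violating matrix $A$, and apply Lemma \ref{Frame} to obtain a frame $\phi$ and the $4L$-spread matrix $B=A[I,J]$. These choices depend on $G$ only. Condition (a) holds because $G$ is bad. Since $|R|\ge n/(512L^2)$ and $A$ violates the conclusion, $A[R,J]$ has at least $\mu$ nonzero entries.

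Let $v\in R$ and $S_v=W_v\cup(N(v)\cap J)$. Then $S_v\subseteq Z_v$, and $|S_v|\le64L(2d+1)+2d\le200Ld$. By item (3) of Lemma \ref{Frame}, the row $A[v,J]$ agrees outside $W_v$ with a vector in the row space of $B$. That vector vanishes outside $S_v$. Hence the support of $A[v,J]$ is contained in $\Gamma_v$, and this provides the $\mu$ edges required in (b).

It remains to bound $|\Gamma_v|$. Let $(\beta_z)_{z\in J}$ be coordinate vectors for $\ker B$. Every $x$ in the row space of $B$ satisfies $\sum_zx_z\beta_z=0$. So if $z\in\Gamma_v\setminus S_v$, then $z\in Z_v$ and $\beta_z$ is in the span of $\{\beta_w:w\in Z_v-z\}$. For a fixed $z\notin S_v$ these two events are independent, and the first has probability at most $\theta$. Because $\ker B$ is $4L$-spread, the span of $\{\beta_w:w\in Z_v\}$ contains $\beta_z$ for at most $4L|Z_v|$ indices $z$. Summing over $z$ gives
\[
\E|\Gamma_v|\le|S_v|+4L\theta\,\E|Z_v|\le|S_v|+4L\theta(|S_v|+\theta n)\le2|S_v|+4Ld\le L^2d/2 .
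\]
The claim follows from Markov's inequality.\\

\noindent\emph{Claim \#2:} For fixed $I,J,R$, the sum of $\Pr(\mathcal{E}_\phi)$ over all choices of $(C_v)_{v\in R}$ is at most $\exp(-dn/L^2)$.

\noindent\emph{Proof of Claim \#2:}
The size conditions on a frame and the bound $\varepsilon\ge1/(8L)$ give
\begin{equation}\label{Mu}
\mu\ge\frac{dt}{16L^2}\qquad\text{and}\qquad\mu\ge\frac{\varepsilon p|I||J|}{128L}\ge\frac{\varepsilon dn}{2^{10}L^3}\ge\frac{dn}{2^{13}L^4}.
\end{equation}
Fix $\phi$. Condition on $G^+$ and on all adjacencies of $G$ except those between $R$ and $J$. Since $R$ is disjoint from $I$, $J$ and all the $C_v$, this determines $P$ and the sets $W_v$ and $Z_v$. We may assume that (a) holds. Put
\[
a=\lceil L^7d\rceil,\qquad m=\lfloor5p|I||J|\rfloor,\qquad D=\lfloor dn/L^5\rfloor .
\]
With $\Lambda=4L$ and $\Delta=3d$, the bound in Lemma \ref{Dimension} is at most $136dn/L^6\le D$. Also $|P|\le m\le a|J|$. Thus every matrix $B$ allowed in (b) belongs to the set $\mathcal{B}$ of Lemma \ref{Count}, and that lemma bounds the number of possible tuples $(\Gamma_v)_{v\in R}$.

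Under the conditioning, each edge of $G^+$ between $R$ and $J$ belongs to $G$ independently with probability $\theta$. So a fixed tuple of total size at most $L^2dt$ captures at least $\mu$ edges of $G$ with probability at most
\[
\left(\frac{eL^2dt\,\theta}\mu\right)^\mu\le\bigl(16eL^4\sqrt p\bigr)^\mu\le\exp(-\mu\lambda/4).
\]
There are at most $(n+1)^{64Lt}$ choices of the sets $C_v$. The sum in the claim is therefore at most
\begin{equation}\label{Total}
(n+1)^{66Lt}\left(\frac{ea|J|}m\right)^m\left(\frac{6e^2n^4}{D^2}\right)^D\exp(-\mu\lambda/4).
\end{equation}
We estimate the logarithms of the first three factors using \eqref{LogN} and \eqref{Mu}. For the first,
\[
66Lt\log(n+1)=O\!\left(\frac{L^3\log d}d\right)\mu\lambda=o(1)\mu\lambda .
\]
For the second, $m\ge4p|I||J|\ge d|J|/L$, so $ea|J|/m\le L^9$. Since $m\le640L\mu/\varepsilon$, the hypothesis on $\lambda$ gives
\[
m\log\frac{ea|J|}m\le5760\,\varepsilon^{-1}\mu L\log L\le\mu\lambda/8 .
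\]
For the third, $D\le2^{13}\mu/L$ and $n^2/D\le2L^5/p$, so
\[
D\log\frac{6e^2n^4}{D^2}\le3\lambda D=o(1)\mu\lambda .
\]
Hence \eqref{Total} is at most $\exp(-\mu\lambda/10)$. Finally, \eqref{Mu} and the hypothesis on $\lambda$ give $\mu\lambda/10\ge dn/L^2$, which proves the claim.\\

There are at most $8^n$ triples $(I,J,R)$. By the two claims, $G$ is bad with probability at most $2\cdot8^n\exp(-dn/L^2)\le\exp(-dn/L^3)$.
\end{proof}

\section{Proofs of Theorems \ref{MainQ}, \ref{MainM} and \ref{MainU}}\label{MainProofs}

The failure probability in Theorem \ref{Technical} is small enough that we can condition on regularity. The following crude estimate suffices.

\begin{lemma}\label{RegularProb}
If $1\le r\le n-2$, $rn$ is even and $p=r/(n-1)$, then $G(n,p)$ is $r$-regular with probability at least $n^{-2}(e(r+1))^{-n}$.
\end{lemma}
\begin{proof}
The most likely number of edges is $rn/2$, so it occurs with probability at least $n^{-2}$. There are at most $\binom{rn+n}n\le(e(r+1))^n$ degree sequences with sum $rn$. It remains to show that the constant sequence is realized by at least as many graphs as any other.

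Suppose that a sequence has $d_u\ge d_w+2$. Group together graphs that differ only in which of $u,w$ is adjacent to each of the other vertices having exactly one neighbor in $\{u,w\}$. Suppose that a group with $s$ such vertices contains a realization of the sequence. Then it contains $\binom si$ realizations, where $i-(s-i)=d_u-d_w\ge2$. It contains $\binom s{i-1}\ge\binom si$ realizations of the sequence obtained by moving one unit from $d_u$ to $d_w$. Repeating such moves leads to the constant sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainM}]
Let $\lambda=\log(1/p)$, $d=pn$, $\varepsilon=1/2$, and
\[
L=\left\lfloor\frac{\lambda}{2\cdot10^5\log\lambda}\right\rfloor .
\]
If $C$ is large, then $L\ge L_0$ and $n/L\le Cn\log\lambda/\lambda$. Also $L\le\lambda\le\log n$, so the hypotheses of Theorem \ref{Technical} hold.

Let $\mathcal{A}$ be the event that $G=G(n,p)$ has $\Delta(G)\le2d$ and that some matrix $A$ with exactly the off-diagonal pattern of $G$ has nullity at least $n/L$. Suppose that $\mathcal{A}$ occurs and that the conclusions of Theorem \ref{Technical} and Lemma \ref{Typical} hold. We obtain disjoint sets $R,J$ with $|R||J|\ge n^2/(2^{10}L^3)\ge n^2/L^5$ such that $A[R,J]$ has fewer than $p|R||J|/2$ nonzero entries. Every edge between $R$ and $J$ gives a nonzero entry, so this contradicts item (3) of Lemma \ref{Typical}. Therefore
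\[
\Pr(\mathcal{A})\le2\exp(-dn/L^9)\le2\exp(-nd^{1/4}).
\]

In case (1), we have $\Pr(\Delta(G)>2d)\le ne^{-d/3}\to0$, and the bound on the nullity follows. In case (2), the random regular graph is $G(n,p)$ conditioned to be $r$-regular, and $r\le d$. By Lemma \ref{RegularProb}, the conditional probability of $\mathcal{A}$ is at most
\[
2n^2(e(r+1))^n\exp(-nr^{1/4}),
\]
which tends to $0$ because $r\to\infty$. The bound on $\mr(G)$ is immediate, and the bound on $q(G)$ follows from \eqref{qM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainQ}]
For $r\ge(\log n)^{12}$, apply Theorem \ref{MainM}. For smaller $r$, apply Lemma \ref{SmallDegree}, together with the fact that $\log x/\log\log x$ is increasing for large $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainU}]
Let $G=G(2n,p)$, and split its vertices into two sides of size $n$. The edges between the sides form the random pattern. Fix $L=L_0$ and $\varepsilon=1/(8L)$. If $c$ is small, then a.a.s.\ $\Delta(G)\le4pn$ and the conclusions of Theorem \ref{Technical} and Lemma \ref{Typical} hold, with $2n$ in place of $n$. Suppose that a unitary matrix $U$ has the given pattern. Then
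\[
A=\left[\begin{array}{cc}\Id&U\\U^*&\Id\end{array}\right]
\]
is supported on $\widehat G$, and its kernel $\{(x,-U^*x):x\in\C^n\}$ has dimension $n$. Let $R,J$ be the sets given by Theorem \ref{Technical}.

The projection of $\ker A$ onto either side is injective, and $\dim(\ker A)[J]\ge n/L$. So $J$ has at least $n/L\ge|J|/(2L)$ vertices on each side. Let $R'$ be the larger of the two parts of $R$, and let $J'$ be the part of $J$ on the opposite side. Then
\[
|R'||J'|\ge|R||J|/(4L)\ge(2n)^2/L^5 .
\]
By item (3) of Lemma \ref{Typical}, the submatrix $A[R',J']$ has at least $p|R||J|/(8L)=\varepsilon p|R||J|$ nonzero entries. This contradicts the choice of $R$ and $J$.
\end{proof}

\section{Further Observations and Related Problems}

Theorem \ref{MainM} determines the limiting behavior of the minimum rank as $p\to0$, but we do not expect its rate to be sharp. Requiring nullity $k$ imposes $\binom{k+1}2$ conditions on a symmetric matrix, and $\mathcal{S}(G(n,p))$ has dimension about $pn^2/2$. This suggests the upper bound $M(G)\le(\sqrt p+o(1))n$. Hall, Hogben, Martin and Shader \cite{HHMS} proved that bound for matrices satisfying the Strong Arnold Hypothesis, and raised the possibility that it holds in general. Our argument stops at a logarithmic rate for a visible reason. It recovers only about a $1/L$ fraction of the edges, saving a constant multiple of $\log(1/p)$ on each, while the B\'ezout bound costs a constant multiple of $\log L$ for every entry of $B$.

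\begin{problem}
Determine whether $M(G(n,p))=O(\sqrt p\,n)$ a.a.s.\ for every constant $p$. As a first step, prove a bound $O(p^\gamma n)$ for some $\gamma>0$.
\end{problem}

The same heuristic count, summed over all eigenvalues, suggests that $q(G(n,p))\ge1/p$. For two eigenvalues it gives a specific prediction, which Theorem \ref{MainM} confirms only when $p$ is small.

\begin{problem}
Determine whether $q(G(n,p))>2$ a.a.s.\ for every constant $p<1/2$.
\end{problem}

The complex numbers enter the proof in an essential way through Lemmas \ref{Scaling} and \ref{Dimension}. Every finitely generated field of characteristic zero embeds in $\C$, so Theorem \ref{MainM} holds over all fields of characteristic zero. We do not know a replacement for these lemmas in positive characteristic.

\begin{problem}
For constant $p$, determine whether the minimum rank of $G(n,p)$ over every field is a.a.s.\ at least $(1-\eta(p))n$, where $\eta(p)\to0$ as $p\to0$.
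\end{problem}

Finally, our results concern typical graphs, and regular graphs with $q(G)=2$ exist in every degree \cite{Regular}. It would be valuable to have a checkable condition that separates the two situations.

\begin{problem}
Find an explicit family of regular graphs of constant density, in which every two vertices have linearly many common neighbors, such that $M(G)\le n/100$.
\end{problem}

\end{document}
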